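\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\theoremstyle{remark}
\newtheorem{Que}[Thm]{Question}

\numberwithin{equation}{section}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ep}{\varepsilon}

\title{Rigid local algebras and \\ rigid nilpotent associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
We prove that rigid nilpotent associative algebras exist in every characteristic, so that the
associative analogue of Vergne's conjecture is false.
In fact every finite dimensional local algebra over an algebraically closed field is a quotient of a
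local Frobenius algebra whose second Hochschild cohomology vanishes.
16S80, 16E40, 16L60, 14D15.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field, and let $\text{Alg}_n$ be the affine algebraic set of associative
multiplications on $k^n$.
An associative algebra of dimension $n$ is called {\em rigid} if its orbit under $GL_n(k)$ is open in
$\text{Alg}_n$ (see Definition~\ref{rigid}).
By Gerstenhaber's deformation theory (\cite{Gerstenhaber}), a unital algebra $A$ is rigid if its Hochschild
cohomology group $\HH^2(A)$ vanishes.
The familiar rigid algebras, such as matrix algebras and path algebras of quivers without oriented cycles,
have many idempotents.

At the opposite extreme are the nilpotent algebras $J \ne 0$ and the local algebras $k \oplus J$ obtained from
them by adjoining a unit.
It is a basic problem of deformation theory whether such an algebra can be rigid.
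For Lie algebras, the negative answer is known as Vergne's conjecture (cf.\ \cite{Vergne}).
For commutative algebras, it is the problem of the existence of a rigid fat point (cf.\ \cite{Jelisiejew}).

In this paper we solve the problem for associative algebras.
Rigid examples exist with any number $g \ge 2$ of generators:

\begin{Thm}[=Theorem~\ref{loop}]
Let $a,g \ge 2$ be integers such that $(a,g) \ne (2,2)$ and $(-a)^g - 1 \ne 0$ in $k$.
Then there is a local Frobenius algebra $A$ with radical $J$ such that
\[
\HH^2(A) = 0, \qquad \dim J/J^2 = g, \qquad J^{a+1} \ne 0, \qquad J^{a+2} = 0.
\]
Both $A$ and the nilpotent algebra $J$ are rigid.
\end{Thm}

In characteristic $p > 0$, the assumptions hold for any multiple $a \ge 3$ of $p$.
The case $(a,g) = (2,3)$ gives the $8$-dimensional algebra with generators $x,y,z$ and relations
\begin{equation}\label{eight}
xy = \zeta z^2, \quad yx = \zeta^2z^2, \quad yz = \zeta^7x^2, \quad zy = \zeta^5x^2, \quad
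zx = \zeta^4y^2, \quad xz = \zeta^8y^2,
\end{equation}
where $\zeta$ is a primitive $9$th root of unity (Example~\ref{small}).
The bounds $g \ge 2$ and $a \ge 2$ cannot be lowered (Proposition~\ref{sharp}).

Moreover, rigid local algebras are abundant enough to dominate all local algebras:

\begin{Thm}[=Theorem~\ref{cover}]
Let $B$ be any finite dimensional local $k$-algebra.
Then there is a surjective homomorphism $A \to B$ from a local Frobenius algebra $A$ such that $\HH^2(A) = 0$.
\end{Thm}

\begin{Cor}[=Corollary~\ref{nilcover}]
Every finite dimensional nilpotent associative algebra is a quotient of a rigid nilpotent associative algebra.
\end{Cor}

The study of the irreducible components of $\text{Alg}_n$ goes back to Flanigan (\cite{Flanigan}).
The components of unital algebras were determined by Gabriel (\cite{Gabriel}) for $n \le 4$ and by
Mazzola (\cite{Mazzola}) for $n = 5$.
The earlier examples closest to ours are the quantum exterior algebras
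$k\langle x,y \rangle/(x^2, xy+qyx, y^2)$.
For general $q$ they deform only to local algebras, but they are not rigid because $q$ varies.
Buchweitz, Green, Madsen and Solberg (\cite{BGMS}) proved that $\HH^2$ is $1$-dimensional when $q \ne 0$ is
not a root of unity; see also \cite{BE}.
We know of no earlier example of a rigid local algebra other than $k$.

We present our algebras as quotients of a free algebra by means of a single linear form supported on some
cyclic words.
Such forms are twisted superpotentials in the sense of \cite{DV}, \cite{BSW}.
The Nakayama automorphism survives in every deformation, so only deformations invariant under it have to be
considered.
This is the degree $2$ case of a theorem of Su\'arez-\'Alvarez (\cite{SA}), and we include a proof of this case.
We use exactly as many words as there are generators.
Then the eigenvalues of the Nakayama automorphism are roots of unity which cannot move, and the coefficients of
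the words can be scaled away.
The words are chosen so that there are no other invariant deformations.
This argument needs a non-trivial Nakayama automorphism, and it does not settle the commutative problem.

All algebras in this paper are associative algebras over $k$, whose characteristic is arbitrary.
Local algebras and Frobenius algebras are unital and finite dimensional.
We write $k[\ep] = k[t]/(t^2)$.

\section{Rigid algebras}

\begin{Defn}\label{rigid}
Let $\text{Alg}_n \subset \text{Hom}(k^n \otimes k^n, k^n)$ be the closed subset of associative multiplications,
where the existence of a unit is not required.
The orbits of $GL_n(k)$ on it are the isomorphism classes of algebras of dimension $n$.
An algebra is said to be {\em rigid} if its orbit is Zariski open.
\end{Defn}

Let $A$ be a finite dimensional unital algebra.
A Hochschild $2$-cocycle $\mu: A \otimes A \to A$, normalized by $\mu(1,f) = \mu(f,1) = 0$, defines a
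{\em first order deformation} $A_{\mu}$.
This is the $k[\ep]$-module $A \otimes k[\ep]$ with the multiplication given by $fg + \ep\mu(f,g)$ for $f,g \in A$.
Two first order deformations are {\em equivalent} if there is an isomorphism of $k[\ep]$-algebras between them
which is the identity modulo $\ep$.

\begin{Thm}[\cite{Gerstenhaber}, see also \cite{Gabriel}]\label{G}
The correspondence $\mu \mapsto A_{\mu}$ induces a bijection from $\HH^2(A)$ to the set of equivalence classes of
first order deformations of $A$.
If $\HH^2(A) = 0$, then $A$ is rigid.
\end{Thm}

We pass from local algebras to nilpotent algebras as follows:

\begin{Lem}\label{radical}
The radical $J$ of a rigid local algebra $A$ is rigid.
\end{Lem}

\begin{proof}
Let $n = \dim J$.
Adjoining a unit defines a morphism $\text{Alg}_n \to \text{Alg}_{n+1}$, $J' \mapsto k \oplus J'$.
An isomorphism $k \oplus J' \to A$ maps $J'$ onto $J$, because $J$ is the only ideal of codimension $1$ in $A$.
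Hence the orbit of $J$ is the inverse image of the orbit of $A$, and it is open.
\end{proof}

There are no examples with one generator or with vanishing cube:

\begin{Prop}\label{sharp}
Let $J \ne 0$ be a rigid nilpotent algebra.
Then $\dim J/J^2 \ge 2$ and $J^3 \ne 0$.
\end{Prop}

\begin{proof}
Let $V = J/J^2$ and $g = \dim V$.
We first show that a truncated free algebra $\bigoplus_{j=1}^e V^{\otimes j}$ is not rigid.
It has a basis consisting of the words of lengths $1, \dots, e$ in $g$ letters.
For $t \in k$, define the product of words $u,v$ to be $uv$ if $uv$ has length at most $e$, and to be $t^j$ times
the word formed by the last $e$ letters of $uv$ if $uv$ has length $e+j > e$.
This multiplication is associative, and it is the truncated free algebra for $t=0$.
It is not nilpotent for $t \ne 0$, since $x^e \cdot x^e = t^ex^e$ for a letter $x$.
In particular, we have $g \ge 2$.

Suppose that $J^3 = 0$.
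Then $J \cong V \oplus (V \otimes V)/R$ for a subspace $R$, and $0 < r < g^2$ for $r = \dim R$ by the above.
These algebras form a family over the Grassmannian of $r$-dimensional subspaces of $V \otimes V$, in which the
isomorphism classes are the orbits of $PGL(V)$.
Hence there is an open orbit, and $r(g^2-r) \le g^2-1$.
Thus $r = 1$ or $r = g^2-1$, and the Grassmannian is the projective space of $g \times g$ matrices $b$ with the
action by congruence.
But $\text{tr}(b^{-1}b^T)$ is an invariant rational function on this space.
It is not constant, as it takes the value $t + t^{-1} + g - 2$ at the block sum of
$\left(\begin{smallmatrix} 0 & 1 \\ t & 0 \end{smallmatrix}\right)$ and an identity matrix.
This is a contradiction.
\end{proof}

\section{Frobenius algebras of cyclic words}

A {\em Frobenius algebra} is an algebra $A$ with a linear form $\lambda$ such that the pairing
$(f,g) \mapsto \lambda(fg)$ is perfect.
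Its {\em Nakayama automorphism} is the algebra automorphism $\sigma$ determined by
\begin{equation}\label{Nak}
\lambda(fg) = \lambda(\sigma(g)f).
\end{equation}
The same definitions apply to algebras which are free of finite rank over $k[\ep]$.

The next lemma is a consequence of \cite{SA}, where it is proved that $\sigma$ acts trivially on the whole
Hochschild cohomology.

\begin{Lem}\label{invariant}
Let $A$ be a Frobenius algebra whose Nakayama automorphism $\sigma$ has finite order $N$ with $N \ne 0$ in $k$.
Then every class in $\HH^2(A)$ is represented by a normalized cocycle $\mu$ such that $\sigma \otimes 1$ is an
automorphism of $A_{\mu}$.
\end{Lem}

\begin{proof}
For a normalized cocycle $\mu$, set $(\sigma\mu)(f,g) = \sigma(\mu(\sigma^{-1}f,\sigma^{-1}g))$.
Then $\sigma \otimes 1: A_{\mu} \to A_{\sigma\mu}$ is an isomorphism.
The pairing on $A_{\mu}$ defined by $\lambda \otimes 1$ is perfect, since it is so modulo $\ep$.
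Hence $A_{\mu}$ has a Nakayama automorphism $\nu$, which reduces to $\sigma$ modulo $\ep$.
It follows that $(\sigma \otimes 1) \circ \nu^{-1}: A_{\mu} \to A_{\sigma\mu}$ is an equivalence, so that $\mu$ and
$\sigma\mu$ are cohomologous.
We replace $\mu$ by $\frac 1N \sum_{j=0}^{N-1} \sigma^j\mu$.
\end{proof}

Let $X$ be a finite set, whose elements are called {\em letters}.
For a word $u$ in $X$, we denote its length by $\vert u \vert$.
Its {\em content} $c(u) \in \mathbf{Z}^X$ records how many times each letter occurs in it.
A {\em subword} always consists of consecutive letters.
A word $vu$ is called a {\em rotation} of $uv$.

\begin{Defn}\label{system}
A {\em word system} consists of a set $X$ of $n \ge 2$ letters, words $w_1, \dots, w_n$ of the same length
$e \ge 3$, and a map $q: X \to k^*$, extended multiplicatively to words, such that the following hold:

\begin{enumerate}
\item No $w_l$ is a power of a shorter word, and $q(w_l) = 1$ for all $l$.

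\item The integer matrix $E$ with rows $c(w_1), \dots, c(w_n)$ satisfies $\det E \ne 0$ in $k$.
\end{enumerate}

A rotation of one of the $w_l$ is called a {\em cycle}.
A word is {\em allowed} if it is a subword of a cycle, and {\em forbidden} otherwise.
\end{Defn}

A word having a forbidden subword is forbidden.
By (2), every letter occurs in a cycle, and different $w_l$ are not rotations of each other.

Let $F = k\langle X \rangle$ be the free algebra, and let $\sigma$ be its automorphism given by
$\sigma(x) = q(x)x$ for $x \in X$.
The order of $\sigma$ divides $\det E$, because the rows of $E$ generate a subgroup of index
$\vert \det E \vert$ in $\mathbf{Z}^X$.
We define a linear form $\lambda: F \to k$ by
\[
\lambda(vu) = q(u) \text{ if } uv = w_l \text{ for some } l, \qquad
\lambda(w) = 0 \text{ if } w \text{ is not a cycle}.
\]
This is well defined by (1).
We have $\lambda(vu) = q(u)\lambda(uv)$ for all words $u,v$.
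Thus (\ref{Nak}) holds on $F$, and $\lambda \circ \sigma = \lambda$.
It follows that
\[
I = \{f \in F \mid \lambda(fF) = 0\} = \{f \in F \mid \lambda(Ff) = 0\}
\]
is a two-sided ideal which is stable under $\sigma$ and homogeneous with respect to the length.
We call $A = F/I$ the {\em algebra of the word system}.

By construction, we have the following:

\begin{Prop}\label{basic}
$A = \bigoplus_{j=0}^e A_j$ is a graded local Frobenius algebra with Nakayama automorphism $\sigma$.
The form $\lambda$ induces perfect pairings $A_j \times A_{e-j} \to k$, and $\dim A_0 = \dim A_e = 1$.
A word vanishes in $A$ if and only if it is forbidden.
\end{Prop}

\section{The vanishing theorem}

\begin{Defn}\label{separated}
A word system is said to be {\em separated} if the following conditions are satisfied:

\begin{enumerate}
\item[(S1)] $q$ is injective on $X$, and $q(u) = q(v)$ implies $\vert u \vert \equiv \vert v \vert \pmod e$ for
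any words $u,v$.

\item[(S2)] Every forbidden word $u$ with $\vert u \vert = e$ and $q(u) = 1$ has a rotation which is a product of
two forbidden words.

\item[(S3)] Any two cycles are joined by a chain of cycles in which consecutive members have the same first letter
or the same last letter.
\end{enumerate}
\end{Defn}

\begin{Thm}\label{vanishing}
Let $A$ be the algebra of a separated word system.
Then $X$ is a basis of $A_1$, and $\HH^2(A) = 0$.
\end{Thm}

\begin{proof}
For $t \in k^*$, let $A^{(t)}$ be the eigenspace of $\sigma$ with eigenvalue $t$.
It is spanned by the allowed words $u$ such that $q(u) = t$.
The letters are non-zero eigenvectors with distinct eigenvalues, hence they form a basis of $A_1$.
By (S1), we have
\begin{equation}\label{eigen}
\begin{aligned}
&A^{(q(x))} = kx && \text{ for } x \in X, \\
&A^{(q(u))} \subset A_{\vert u \vert} && \text{ if } 0 < \vert u \vert < e, \\
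&A^{(q(u))} = 0 && \text{ if } \vert u \vert = e \text{ and } q(u) \ne 1, \\
&A^{(1)} = A_0 \oplus A_e. &&
\end{aligned}
\end{equation}

Let $\tilde A = A_{\mu}$ be a first order deformation.
We have to prove that it is equivalent to the trivial one.
By Lemma~\ref{invariant}, we may assume that $\sigma \otimes 1$ is an automorphism of $\tilde A$.
Its eigenspaces are $\tilde A^{(t)} = A^{(t)} \otimes k[\ep]$.
Let $\tilde{\lambda} = \lambda \otimes 1$.
It vanishes at $1$ and on $\tilde A^{(t)}$ for $t \ne 1$.

Let $\nu$ be the Nakayama automorphism of $(\tilde A, \tilde{\lambda})$.
It commutes with $\sigma \otimes 1$, because the latter preserves $\tilde{\lambda}$.
By (\ref{eigen}), we have $\nu(x) = \tilde q(x)x$ for $x \in X$, where $\tilde q(x) \in k[\ep]$ reduces to $q(x)$.
We extend $\tilde q$ multiplicatively to words.

For a word $u$, we denote by $[u] \in \tilde A^{(q(u))}$ the product of its letters computed in $\tilde A$.
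Then
\begin{equation}\label{rotate}
\tilde{\lambda}([vu]) = \tilde q(u)\tilde{\lambda}([uv]).
\end{equation}
If $u$ is forbidden, then $[u] \in \ep \tilde A$.
We will prove in four steps that in fact $[u] = 0$.

\vskip 1pc

{\em Step 1}. If $u$ is forbidden and $\vert u \vert = e$, then $\tilde{\lambda}([u]) = 0$.

This is clear if $q(u) \ne 1$.
Otherwise $u$ has a rotation $u'u''$ with $u',u''$ forbidden by (S2).
We have $[u'u''] \in \ep^2 \tilde A = 0$, and the assertion follows from (\ref{rotate}).

\vskip 1pc

{\em Step 2}. If $u$ is forbidden and $\vert u \vert < e$, then $[u] = 0$.

By (\ref{eigen}), we can write $[u] = \ep b$ with $b \in A_{\vert u \vert}$.
For any word $v$ of length $e - \vert u \vert$, the word $uv$ is forbidden.
Hence $\ep\lambda(bv) = \tilde{\lambda}([uv]) = 0$ by Step 1.
Therefore $b = 0$ by Proposition~\ref{basic}.

\vskip 1pc

{\em Step 3}. If $u$ is forbidden and $\vert u \vert = e$, then $[u] = 0$.

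If $q(u) \ne 1$, then $\tilde A^{(q(u))} = 0$ by (\ref{eigen}).
Otherwise $u$ is a rotation of a product $u'u''$ of two forbidden words.
A rotation cuts at most one of $u',u''$, so the other one is a subword of $u$.
Its length is less than $e$, and Step 2 applies.

\vskip 1pc

{\em Step 4}. If $\vert u \vert > e$, then $[u] = 0$.

By Step 3, it is sufficient to prove that $[w]x = 0$ for every cycle $w$ and every letter $x$.
Write $w = x'v$ with $x' \in X$.
If $x \ne x'$, then $q(vx) = q(x)/q(x') \ne 1$.
Thus $vx$ is a forbidden word of length $e$, and we obtain
\begin{equation}\label{kill}
[w]x = 0 \text{ if } x \text{ is not the first letter of } w.
\end{equation}
Similarly, $x[w] = 0$ if $x$ is not the last letter of $w$.

Let $w,w'$ be cycles.
The elements $1$ and $[w']$ form a basis of $\tilde A^{(1)}$ over $k[\ep]$, and $w$ is a non-zero multiple of $w'$
in $A$.
Hence $[w] = \gamma[w'] + \beta$ for some $\beta,\gamma \in k[\ep]$, where $\gamma$ is a unit.
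If $w$ and $w'$ have the same first letter, we multiply on the right by another letter $x$.
Then $\beta x = 0$ by (\ref{kill}), hence $\beta = 0$.
If they have the same last letter, we multiply on the left and reach the same conclusion.
By (S3), the elements $[w]$ for all cycles $w$ are therefore unit multiples of each other.
For any letter $x$ there is a cycle whose first letter is not $x$.
Hence $[w]x = 0$ for all cycles $w$.

\vskip 1pc

Now we trivialize $\tilde A$.
We have $\tilde{\lambda}([u]) = 0$ for every word $u$ which is not a cycle.
Indeed this holds for the empty word by the definition of $\tilde{\lambda}$, for $0 < \vert u \vert < e$ because
$q(u) \ne 1$, and for $\vert u \vert \ge e$ by Steps 3 and 4.

We can write $\tilde{\lambda}([w_l]) = 1 + \ep\gamma_l$ and $\tilde q(x) = q(x)(1 + \ep\alpha_x)$ with
$\gamma_l, \alpha_x \in k$.
By (\ref{rotate}) for $u = w_l$ and the empty word $v$, we have $\tilde q(w_l) = 1$ for all $l$.
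This means that $E\alpha = 0$ for the vector $\alpha = (\alpha_x)$.
Since $E$ is invertible over $k$, we obtain $\tilde q = q$.
For the same reason there is a vector $(\beta_x) \in k^X$ such that $E(\beta_x) = -(\gamma_l)$.

Let $\pi: F \otimes k[\ep] \to \tilde A$ be the homomorphism of $k[\ep]$-algebras given by
$\pi(x) = (1 + \ep\beta_x)x$.
It is surjective, since it is so modulo $\ep$.
We have $\tilde{\lambda}(\pi(w_l)) = 1$ for all $l$.
By (\ref{rotate}) and the vanishing on the other words, it follows that
$\tilde{\lambda} \circ \pi = \lambda \otimes 1$.
If $f \in I$, then $\tilde{\lambda}(\pi(f)\tilde A) = 0$, hence $\pi(f) = 0$.
Therefore $\pi$ induces a homomorphism from the trivial deformation $A \otimes k[\ep]$ to $\tilde A$ which is the
identity modulo $\ep$.
It is bijective, because both sides are free over $k[\ep]$.
Thus $\HH^2(A) = 0$ by Theorem~\ref{G}.
\end{proof}

We will verify (S1) by the following lemma.
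We regard $q$ also as a homomorphism $\mathbf{Z}^X \to k^*$, so that $q(u) = q(c(u))$.

\begin{Lem}\label{lattice}
For a word system, let $\Lambda \subset \mathbf{Z}^X$ be the subgroup generated by the $c(w_l)$.
Assume the following conditions:

\begin{enumerate}
\item The kernel of $q: \mathbf{Z}^X \to k^*$ is $\Lambda$.

\item The $c(w_l)$ are the only vectors in $\Lambda$ whose entries are non-negative and have sum $e$.

\item No difference $c(w_l) - c(w_m)$ is equal to $c(x) - c(x')$ for distinct letters $x,x'$.
\end{enumerate}
Then (S1) holds, and every word $u$ with $\vert u \vert = e$ and $q(u) = 1$ has the same content as one of the $w_l$.
\end{Lem}

\begin{proof}
The last assertion follows from (1) and (2).
The sum of the entries of any vector in $\Lambda$ is divisible by $e$, hence we have the congruence in (S1).
Suppose that $q(x) = q(x')$ for distinct letters $x,x'$.
We take a word $w_l$ containing $x$ and replace one occurrence of $x$ by $x'$.
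The resulting word has the content of some $w_m$, a contradiction to (3).
\end{proof}

\section{Examples of loop type}

Let $a,g \ge 2$ be integers with $(a,g) \ne (2,2)$, and let $D = \vert (-a)^g - 1 \vert$.
Assume that $D \ne 0$ in $k$, and let $\zeta \in k$ be a primitive $D$-th root of unity.
We set
\begin{equation}\label{loopdata}
X = \{x_i \mid i \in \mathbf{Z}/g\}, \qquad w_i = x_i^ax_{i+1}, \qquad q(x_i) = \zeta^{(-a)^i}, \qquad e = a+1.
\end{equation}
The $w_i$ are the monomials of a polynomial of loop type in singularity theory (\cite{KS}).

The group $\mathbf{Z}^X/\Lambda$ has generators $x_i$ and relations $x_{i+1} = -ax_i$.
Hence it is cyclic of order $D$ and is generated by $x_0$.
Therefore $\det E = \pm D$, and the kernel of $q$ is $\Lambda$.
The word $w_i$ is not a proper power, as $x_{i+1}$ occurs in it only once.
Thus (\ref{loopdata}) is a word system.

\begin{Prop}\label{loopsep}
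The word system (\ref{loopdata}) is separated.
\end{Prop}

\begin{proof}
We check the conditions of Lemma~\ref{lattice}.
We have already seen (1).
The sum of the absolute values of the entries of $c(w_i) - c(w_j)$ for $i \ne j$ is at least $2a$ if $g \ge 3$,
and is $2a-2$ if $g = 2$.
It is at least $4$ in both cases, hence we have (3).

For (2), let $m = \sum r_ic(w_i)$ with $r_i \in \mathbf{Z}$ be a vector whose entries
$m_i = ar_i + r_{i-1}$ are non-negative and have sum $e$.
Then $\sum r_i = 1$, and it is sufficient to prove that all $r_i$ are non-negative.
Suppose that their minimum is $r_i = -t < 0$.
Since $m_i \ge 0$, we have $r_{i-1} \ge at$.
Hence
\[
-t \le r_{i-2} = m_{i-1} - ar_{i-1} \le m_{i-1} - a^2t \le a + 1 - a^2t.
\]
It follows that $a = 2$, $t = 1$ and $m_{i-1} = 3$.
Thus $m = c(x_{i-1}^3)$, and $D$ divides $3$.
This is impossible, because $g \ge 3$ and $D \ge 9$ when $a = 2$.

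Therefore (S1) holds.
Any word with the same content as $x_i^ax_{i+1}$ is a rotation of it.
Hence there is no forbidden word $u$ with $\vert u \vert = e$ and $q(u) = 1$, and (S2) holds.

The cycle $x_ix_{i+1}x_i^{a-1}$ begins and ends with $x_i$.
Thus all cycles which begin or end with $x_i$ are joined to each other.
The cycle $w_i$ begins with $x_i$ and ends with $x_{i+1}$, hence we obtain (S3).
\end{proof}

\begin{Thm}\label{loop}
Let $a,g \ge 2$ be integers such that $(a,g) \ne (2,2)$ and $(-a)^g - 1 \ne 0$ in $k$.
Then there is a local Frobenius algebra $A$ with radical $J$ such that
\[
\HH^2(A) = 0, \qquad \dim J/J^2 = g, \qquad J^{a+1} \ne 0, \qquad J^{a+2} = 0.
\]
Both $A$ and the nilpotent algebra $J$ are rigid.
\end{Thm}

\begin{proof}
Let $A$ be the algebra of (\ref{loopdata}).
It is generated by $A_1$, and its top degree is $a+1$.
We have $\dim A_1 = g$ and $\HH^2(A) = 0$ by Proposition~\ref{loopsep} and Theorem~\ref{vanishing}.
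The rigidity follows from Theorem~\ref{G} and Lemma~\ref{radical}.
\end{proof}

\begin{Expl}\label{small}
Let $(a,g) = (2,3)$, so that $D = 9$ and the characteristic is not $3$.
The graded pieces of $A$ have dimensions $1,3,3,1$.
With $q_i = q(x_i)$, we have
\[
\lambda(x_{i-1}^2x_i) = 1, \qquad \lambda(x_ix_{i+1}x_i) = q_i, \qquad \lambda(x_{i+1}x_i^2) = q_i^2,
\]
and $\lambda$ vanishes on all other words.
Hence $x_ix_{i+1} = q_ix_{i-1}^2$ and $x_{i+1}x_i = q_i^2x_{i-1}^2$ in $A$.
These are the relations (\ref{eight}) for $(x,y,z) = (x_0,x_1,x_2)$.

They are defining relations.
Indeed, in the algebra $A'$ defined by (\ref{eight}), we have $yx = \zeta xy$, $zy = \zeta^7yz$ and $xz = \zeta^4zx$.
Moving $z$ and $y$ past the two sides of $xy = \zeta z^2$, we obtain
$(\zeta^3 - 1)z^3 = 0$ and $(\zeta^4 - \zeta)z^2y = 0$.
In the same way, $x_i^3 = x_i^2x_{i-1} = 0$ for all $i$.
The remaining cubic monomials $x^2y$, $y^2z$, $z^2x$ are proportional to each other, and $x_i^2x_{i+1}x_i = 0$.
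Hence $\dim A' \le 8$, and $A' = A$.

The radical of $A$ is a rigid nilpotent algebra of dimension $7$.
\end{Expl}

\section{Quotients of rigid local algebras}

We enlarge the word system of \S 5 so that its algebra has a prescribed truncated free algebra as a quotient.

Let $Z$ be a set of $d \ge 2$ letters, and let $a \ge 3$ be an integer, divisible by the characteristic of $k$ if
the latter is positive.
Let $U$ be the set of words of length $a-1$ in $Z$ which are not powers of a single letter, and let
$g = 3(d + \# U)$.
Then $D = \vert (-a)^g - 1 \vert$ is non-zero in $k$, and we have the word system (\ref{loopdata}).

There are $d + \# U$ letters $x_i$ such that $3$ divides $i$.
We identify $d$ of them with the elements of $Z$, and denote the others by $t_u$ for $u \in U$.
For each $u \in U$, we add one new letter $y_u$ and one new word:
\begin{equation}\label{coverdata}
w_u = y_ut_uu, \qquad q(y_u) = q(t_uu)^{-1}.
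\end{equation}
The word $w_u$ has length $e = a+1$.
The letter $y_u$ occurs once in $w_u$ and in no other word of the system.
Hence the group $\mathbf{Z}^X/\Lambda$ is unchanged.
Therefore we have again a word system, and the kernel of $q$ is $\Lambda$.

\begin{Lem}\label{short}
The enlarged word system satisfies the conditions of Lemma~\ref{lattice}.
\end{Lem}

\begin{proof}
We have just seen (1).
The word $w_u$ contains at least four different letters, while $w_i$ contains only two.
Moreover $y_u$ and $t_u$ do not occur in $w_{u'}$ for $u' \ne u$.
Together with the proof of Proposition~\ref{loopsep}, this gives (3).

We prove (2).
Let
\[
m = \sum_i r_ic(w_i) + \sum_{u \in U} s_uc(w_u)
\]
be a vector with non-negative entries of sum $a+1$, where $r_i, s_u \in \mathbf{Z}$.
Then $\sum r_i + \sum s_u = 1$.
The entry of $m$ at $y_u$ is $s_u$.
Hence $s_u \ge 0$, and $s = \sum s_u$ is at most $a+1$.
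It remains to prove that $r_i \ge 0$ for all $i$.

The entry of $m$ at $x_i$ is
\[
m_i = ar_i + r_{i-1} + b_i,
\]
where $b_i$ is the contribution of the words $w_u$.
We have $b_i = 0$ if $3 \nmid i$.
We have $0 \le b_i \le s(a-2)$ for all $i$, since no letter occurs more than $a-2$ times in a word $w_u$.
Thus $\vert m_i - b_i \vert \le (a+1)(a-2)$.
If $r$ is the maximum of the $\vert r_i \vert$, then $ar \le r + (a+1)(a-2)$, hence $r < a$.
For $3 \nmid i$, it follows that $ar_i = m_i - r_{i-1} > -a$, hence $r_i \ge 0$.

Suppose that $3 \mid i$ and $r_i < 0$.
Since $r_{i-2} \ge 0$, we have $ar_{i-1} \le m_{i-1} \le a+1$, and $r_{i-1} \le 1$.
Therefore
\[
a\vert r_i \vert \le b_i + r_{i-1} \le s(a-2) + 1,
\]
which implies that $s \ge 1$ and $\vert r_i \vert < s$.
On the other hand, $m_{i+1} = ar_{i+1} + r_i \ge 0$ implies that $r_{i+1} \ge 1$.
Hence $m_{i+1} \ge a - \vert r_i \vert$ and $m_{i+2} = ar_{i+2} + r_{i+1} \ge 1$.
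Then the sum of the entries of $m$ is at least
\[
s + (a - \vert r_i \vert) + 1 > a+1,
\]
a contradiction.
\end{proof}

\begin{Prop}\label{coversep}
The enlarged word system is separated.
\end{Prop}

\begin{proof}
(S1) follows from Lemmas~\ref{lattice} and \ref{short}.
Every cycle begins or ends with one of the letters $x_i$, hence (S3) follows as in Proposition~\ref{loopsep}.

We prove (S2).
Let $w$ be a forbidden word of length $e$ with $q(w) = 1$.
It does not have the content of any $w_i$, since it would then be a cycle.
By Lemma~\ref{lattice}, it has the content of $w_u$ for some $u \in U$.
We write $y = y_u$ and $t = t_u$.
After a rotation, we have
\[
w = yu'tu''
\]
for words $u',u''$ in $Z$ with $c(u'u'') = c(u)$.

An allowed word which contains $y$ is a subword of a rotation of $ytu$.
The same is true for an allowed word which contains both $t$ and a letter of $Z$, because no $w_i$ contains two
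different letters whose indices are divisible by $3$.
In particular, we have the following for $z \in Z$ and for a non-empty word $v$ in $Z$:

\begin{itemize}
\item $yz$ and $zt$ are forbidden.

\item $tv$ is allowed only if $u$ begins with $v$, and $vy$ is allowed only if $u$ ends with $v$.
\end{itemize}

Assume that $\vert u' \vert \ge 2$.
Then the first two letters of $w$ form a forbidden word $yz$, and the rest of $w$ contains a forbidden word $z't$.

Assume that $u'$ is a single letter $z$.
Then $\vert u'' \vert = \vert u \vert - 1 \ge 1$.
The word $u$ does not both begin and end with $u''$, since it is not a power of a letter.
Hence $tu''$ or $u''y$ is forbidden, and one of the rotations $(yz)(tu'')$ and $(zt)(u''y)$ has the required form.

Finally assume that $u'$ is empty.
Then $u'' \ne u$, because $w$ is forbidden.
Since $u''$ and $u$ have the same content, they differ in at least two positions.
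We write $u'' = v_1v_2$ so that each of $v_1,v_2$ contains such a position.
Then $tv_1$ and $v_2y$ are forbidden, and $(tv_1)(v_2y)$ is a rotation of $w$.
\end{proof}

\begin{Thm}\label{cover}
Let $B$ be any finite dimensional local $k$-algebra.
Then there is a surjective homomorphism $A \to B$ from a local Frobenius algebra $A$ such that $\HH^2(A) = 0$.
\end{Thm}

\begin{proof}
The residue algebra of $B$ is $k$, and its radical is nilpotent.
Hence we can choose $Z$ and $a$ as above such that $B$ is a quotient of $T = k\langle Z \rangle/(Z)^{a-1}$.
Let $A = F/I$ be the algebra of the word system given by (\ref{loopdata}) and (\ref{coverdata}).
Then $\HH^2(A) = 0$ by Proposition~\ref{coversep} and Theorem~\ref{vanishing}.

Let $\phi: F \to T$ be the surjective homomorphism which fixes the letters in $Z$ and sends the other letters
to $0$.
We claim that $\phi(I) = 0$.
Let $f \in I$, and let $v$ be a word in $Z$ of length at most $a-2$.
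Since $d \ge 2$, there is a word $v'$ in $Z$ such that $u = vv'$ belongs to $U$.
The only cycle ending with $v'y_ut_u$ is $vv'y_ut_u$.
Hence $\lambda(fv'y_ut_u)$ is the coefficient of $v$ in $f$ multiplied by a non-zero constant.
It vanishes by the definition of $I$.
Thus the coefficients in $f$ of all such words $v$ are zero, and $\phi(f) = 0$.
Therefore we obtain surjections $A \to T \to B$.
\end{proof}

\begin{Cor}\label{nilcover}
Every finite dimensional nilpotent associative algebra is a quotient of a rigid nilpotent associative algebra.
\end{Cor}

\begin{proof}
For a nilpotent algebra $N$, we apply Theorem~\ref{cover} to $B = k \oplus N$.
The radical of $A$ is mapped onto $N$, and it is rigid by Theorem~\ref{G} and Lemma~\ref{radical}.
\end{proof}

\begin{Que}
Lemma~\ref{invariant} gives no restriction when the Nakayama automorphism is the identity.
Is there a symmetric local algebra $A \ne k$ such that $\HH^2(A) = 0$?
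One can also ask whether $7$ is the smallest dimension of a non-zero rigid nilpotent associative algebra.
\end{Que}

\end{document}
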